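\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Op}{\Omega_p}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title[Characteristic flow in Hencky plasticity]{A short proof of the structure theorem for scalar Hencky plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Babadjian and Francfort on the stress, the displacement and the characteristics in two-dimensional scalar Hencky plasticity. Sobolev regularity follows from comparing a minimizer with its inner variations, and the characteristics are found by a maximum principle. The rest is read off from one function, the area cut off by a characteristic. The original continuity statement must be amended at no more than two corners of the plastic zone, and we show by an example that this is unavoidable.
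\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The mathematical background}

Consider a planar vector field $\sigma$ and a function $u$ of bounded variation such that
\begin{equation}\label{eq:system}
\Div\sigma=0,\qquad |\sigma|=1,\qquad Du=\sigma\mu\quad\text{with }\mu\ge0 .
\end{equation}
The measure $\mu$ then solves the continuity equation $\Div(\mu\sigma^\perp)=0$. For smooth solutions, the integral curves of $\sigma^\perp$, called characteristics, are straight, and both $\sigma$ and $u$ are constant on them.

For rough $\sigma$ this picture can fail. Jabin, Otto and Perthame \cite{JOP} recovered the straight characteristics for fields that satisfy a kinetic equation, which expresses the conservation of the entropies of \cite{DKMO}. Ignat \cite{I1} showed that Sobolev fields fall into that class; see also \cite{BP}. A more elementary route is available when the stream function of $\sigma$ is known to be differentiable at every point \cite{CC,I2}.

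\subsection{The plasticity problem}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain with outer normal $\nu$, and let $w\in H^1(\Om)$. In anti-plane Hencky plasticity, the displacement $u$, the stress $\sigma$ and the plastic strain $p$ solve
\begin{equation}\label{eq:min}
\min_{(u,\sigma,p)\in\A_w}\E(u,\sigma,p),\qquad
\E(u,\sigma,p):=\frac12\int_\Om|\sigma|^2\,dx+|p|(\overline\Om),
\end{equation}
where
\begin{multline*}
\A_w:=\big\{(u,\sigma,p)\in BV(\Om)\times L^2(\Om;\R^2)\times\M(\overline\Om;\R^2):\\
Du=\sigma+p\text{ in }\Om,\quad p=(w-u)\nu\HH^1\text{ on }\partial\Om\big\}.
\end{multline*}
System \eqref{eq:system} governs the region where $|\sigma|=1$. Babadjian and Francfort \cite[Theorem 1.3]{BF} described the solutions on any convex open part of that region. Their sequel \cite{BF2} builds on this description to obtain uniqueness results.

Their proof has four parts. The $H^1_{\rm loc}$-regularity of $\sigma$, which goes back to Seregin \cite{S} and to Bensoussan and Frehse \cite{BeF}, is obtained from uniform estimates on a regularized problem; the same strategy is followed in \cite{BM,BGM}. Lipschitz regularity is derived from the kinetic equation and from traces in $H^{1/2}$. The displacement is treated by straightening the characteristics in bi-Lipschitz charts. The geometry is the outcome of a long case analysis on the boundary. We know of no other proof of the whole theorem.

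\subsection{The results}

We replace each of the four parts by a direct argument, and use no result of \cite{BF}.

Section \ref{sec:Hencky} contains existence and two first variations. In Section \ref{sec:Sobolev} we transport a minimizer by the map $x\mapsto x+\p(x)h$. The energy is a smooth function of $h$, so it increases by $O(|h|^2)$, and by convexity this bounds the difference quotients of $\sigma$. No regularized problem and no dual problem are needed.

In Section \ref{sec:rigidity} the characteristics are obtained by maximizing the mollified stream function over balls. We then label each characteristic by the area $t$ that lies behind it. The displacement turns out to be a monotone function of $t$. In Section \ref{sec:geometry} the fans are identified with the intervals of values of $t$ on which an endpoint of the characteristic stays put. The decomposition of the plastic zone thereby becomes the decomposition of an interval into an open set and its complement.

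\begin{theorem}[Main results]\label{thm:main}
{\rm(i)} Problem \eqref{eq:min} has a minimizer $(u,\sigma,p)$. All minimizers have the same stress $\sigma$, and $\sigma\in H^1_{\rm loc}(\Om;\R^2)$.

\smallskip\noindent
Suppose further that $|\sigma|=1$ a.e.\ in a nonempty convex open set $\Op\subset\Om$.

\smallskip
{\rm(ii)} The stress is locally Lipschitz in $\Op$. For every $x\in\Op$ it is constant on the {\rm characteristic}
$$L_x:=(x+\R\sigma^\perp(x))\cap\Op .$$

{\rm(iii)} For every minimizer there is a countable set $Z\subset\Op$ such that $u$ is constant on $L_x$ whenever $x\in\Op\setminus\bigcup_{z\in Z}L_z$. In particular $\HH^1(Z)=0$ and $\LL^2(\bigcup_{z\in Z}L_z)=0$.

\smallskip
{\rm(iv)} There is a partition
$$\Op=\bigcup_{i\in I}\mathbf F_i\cup\bigcup_{\lambda\in\Lambda}L_{x_\lambda}\cup\bigcup_{j\in J}\mathbf C_j$$
with $I$ and $J$ countable. Each $\mathbf F_i$ is a {\rm boundary fan}: it is the intersection of $\Op$ with an open cone of apex $\bar z_i\in\partial\Op$, it is filled by characteristics ending at $\bar z_i$, and a generatrix of the cone that meets $\Op$ does so along a characteristic. Each $\mathbf C_j$ is convex, relatively closed in $\Op$, has nonempty interior, and is of one of two types.
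\begin{itemize}
\item[(a)] $\partial\mathbf C_j=L_j\cup\Gamma_j$, where $L_j$ is a characteristic and $\Gamma_j\subset\partial\Op$ is closed and connected. There is a closed segment $S_j\subset\Gamma_j$, possibly a point, such that $\Gamma_j\setminus S_j$ has exactly two connected components $\Gamma_j^1,\Gamma_j^2$. Every point of either component is joined to the other component by a characteristic.
\item[(b)] $\partial\mathbf C_j=L_j\cup L_j'\cup\Gamma_j\cup\Gamma_j'$, where $L_j,L_j'$ are characteristics and $\Gamma_j,\Gamma_j'\subset\partial\Op$ are closed, connected and disjoint. Every point of either set is joined to the other set by a characteristic. Here $S_j:=\emptyset$.
\end{itemize}

{\rm(v)} The restriction of $\sigma$ to $\Op$ has a continuous extension to
$$\overline\Op\setminus\big(N\cup\{\bar z_i:i\in I\}\big),$$
where $N$ consists of at most two corners of $\Op$. Each point of $N$ either forms one of the sets $S_j$ or is a limit of pairwise distinct apexes.
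\end{theorem}

\begin{remark}\label{rem:compare}
Items (i)--(iv) are the corresponding assertions of \cite[Theorem 1.3]{BF}, except that $Z$ is now countable. As in \cite[Section 6.1]{BF}, a generatrix of a fan may lie on a supporting line of $\Op$. A reader who wants all generatrices to be characteristics can cut such a fan into countably many smaller ones.

The last assertion of \cite[Theorem 1.3]{BF} is that $\sigma$ is continuous on $\overline\Op$ minus the apexes, the sets $S_j$ and the endpoints of the $L_{x_\lambda}$. Item (v) shows that most of these points need not be removed. It implies that assertion everywhere except at the points of $N$ that are limits of apexes. There are none if the fans are finite in number or if $\Op$ has no corner. At such a point the assertion of \cite{BF} is false in general, as the Appendix shows. The continuity on each separate piece, which is what \cite[Section 6]{BF} establishes, is not affected.\hfill\P
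\end{remark}

\section{Notation and preliminaries}

We write $(a_1,a_2)^\perp:=(-a_2,a_1)$, and $[a,b]$, $]a,b[$ for closed and open segments. Countable sets may be finite or empty. A \emph{corner} of a convex open set is a boundary point with more than one supporting line. The space of bounded $\R^2$-valued Radon measures on $X$ is $\M(X;\R^2)$, and $\Phi_\#$ denotes push-forward by $\Phi$. Pointwise values of a $BV$ function are its Lebesgue values.

Besides the Poincar\'e inequality and the characterization of $H^1$ by difference quotients, we use three basic facts from \cite[Chapter 3]{AFP}.
\begin{itemize}
\item If $v\in BV(\Om)$, its extension by zero belongs to $BV(\R^2)$. Its derivative is $Dv$ in $\Om$ and $-v\nu\HH^1$ on $\partial\Om$.
\item If $v\in BV(\R^2)$, then $\|v\|_{L^2}\le C|Dv|(\R^2)$.
\item Every $v\in BV(\Om)$ is the $L^1$-limit of smooth functions whose gradients converge weakly* to $Dv$ in $\Om$.
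\end{itemize}
By mollification, the formula $\int\Psi\cdot dDv=-\int v\Div\Psi\,dx$ holds for all compactly supported Lipschitz fields $\Psi$.

\section{Hencky plasticity}\label{sec:Hencky}

By the first two facts above, $\A_w$ is the set of triplets $(u,\sigma,p)\in L^2(\Om)\times L^2(\Om;\R^2)\times\M(\overline\Om;\R^2)$ that satisfy
\begin{equation}\label{eq:adm}
D\big[(u-w)\mathbf 1_\Om\big]=(\sigma-\nabla w)\mathbf 1_\Om\LL^2+p\quad\text{in }\mathcal D'(\R^2).
\end{equation}
It is an affine space containing $(w,\nabla w,0)$.

\begin{proposition}\label{prop:min}
Problem \eqref{eq:min} has a minimizer. Any minimizer $(u,\sigma,p)$ satisfies
\begin{equation}\label{eq:gap}
\|\tau-\sigma\|_{L^2(\Om)}^2\le4\big(\E(v,\tau,q)-\E(u,\sigma,p)\big)\quad\text{for all }(v,\tau,q)\in\A_w,
\end{equation}
so that $\sigma$ is unique. Moreover $\Div\sigma=0$ in $\Om$, and
\begin{equation}\label{eq:EL}
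\int_\Om\p\,d|p|+\int_\Om\sigma\cdot(\p\sigma+u\nabla\p)\,dx=0\quad\text{for all }\p\in\mathcal C_c^\infty(\Om).
\end{equation}
\end{proposition}

\begin{proof}
Along a minimizing sequence the stresses are bounded in $L^2$ and the plastic strains in $\M$. By \eqref{eq:adm} and the Sobolev inequality, the displacements are bounded in $L^2$. Relation \eqref{eq:adm} is preserved by weak* limits and $\E$ is weakly* lower semicontinuous, so a minimizer exists.

Testing minimality with the midpoint of $(u,\sigma,p)$ and $(v,\tau,q)$ gives
$$\E(u,\sigma,p)\le\tfrac12\E(u,\sigma,p)+\tfrac12\E(v,\tau,q)-\tfrac18\|\tau-\sigma\|_{L^2(\Om)}^2,$$
which is \eqref{eq:gap}. Finally, the triplets
$$(u+\delta\p,\ \sigma+\delta\nabla\p,\ p),\qquad
\big((1+\delta\p)u,\ (1+\delta\p)\sigma+\delta u\nabla\p,\ (1+\delta\p)p\big)$$
belong to $\A_w$, the second one because $u\in L^2(\Om)$. Differentiating their energies at $\delta=0$ gives $\Div\sigma=0$ and \eqref{eq:EL} respectively.
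\end{proof}

From now on $(u,\sigma,p)$ is a fixed minimizer.

\section{Sobolev regularity of the stress}\label{sec:Sobolev}

The idea of bounding difference quotients by the energy excess of a deformed minimizer is known in other settings; see Savar\'e \cite{Sav}, Knees \cite{K} and Santambrogio \cite{San}. It works here because the plastic energy, although not a smooth function of $p$, varies smoothly when $p$ is multiplied by a matrix field close to the identity.

\begin{theorem}[Seregin, Bensoussan--Frehse]\label{thm:H1}
The stress $\sigma$ belongs to $H^1_{\rm loc}(\Om;\R^2)$.
\end{theorem}

\begin{proof}
{\sf Step 1.} Let $\omega\subset\subset\Om$ be open and let $\p\in\mathcal C_c^\infty(\Om)$ equal $1$ on $\omega$. For $h\in\R^2$ with $|h|\,\|\nabla\p\|_\infty<1/4$, the map
$$\Phi_h(x):=x+\p(x)h$$
is a diffeomorphism of $\R^2$ that fixes every point outside the support of $\p$. Its Jacobian $J_h$ and the matrix $M_h:=J_h(\nabla\Phi_h)^{-T}$ are given by
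$$J_h=1+h\cdot\nabla\p,\qquad M_h\xi=\xi+(h\cdot\nabla\p)\xi-(h\cdot\xi)\nabla\p .$$
Both are affine in $h$, and $J_h\ge3/4$, $|M_h\xi|\ge|\xi|/2$. Set
$$u_h:=u\circ\Phi_h^{-1},\qquad \sigma_h:=\frac{M_h\sigma}{J_h}\circ\Phi_h^{-1},\qquad p_h:=(\Phi_h)_\#(M_hp).$$
We have $Du_h=(\Phi_h)_\#(M_hDu)$ in $\Om$. For smooth $u$ this is the chain rule followed by a change of variables, and the general case follows by approximation. Hence $Du_h=\sigma_h+p_h$ in $\Om$. Nothing has changed near $\partial\Om$, so $(u_h,\sigma_h,p_h)\in\A_w$.

\smallskip
{\sf Step 2.} The energy of this triplet is
$$F(h)=\frac12\int_\Om\frac{|M_h\sigma|^2}{J_h}\,dx+\int_{\overline\Om}\Big|M_h\frac{dp}{d|p|}\Big|\,d|p| .$$
Since $dp/d|p|$ is a unit vector, the lower bounds of Step 1 show that both integrands are smooth in $h$. Their derivatives in $h$ of order at most two are bounded by $C|\sigma|^2$ and by $C$ respectively. Thus $F$ is of class $\mathcal C^2$ near $0$. It is minimal at $0$, so $F(h)-F(0)\le C|h|^2$ for small $h$.

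For $x\in\omega$ we have $\sigma_h(x+h)=\sigma(x)$. Therefore \eqref{eq:gap} gives
$$\int_\omega|\sigma(x+h)-\sigma(x)|^2\,dx\le\|\sigma-\sigma_h\|^2_{L^2(\Om)}\le4C|h|^2,$$
and $\sigma\in H^1(\omega;\R^2)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(i).

\section{Rigidity properties of the solutions}\label{sec:rigidity}

In this section and the next we work under

\medskip\noindent
{\bf Hypothesis (H).} \emph{The set $\Op\subset\Om$ is nonempty, open and convex, and $|\sigma|=1$ a.e.\ in $\Op$.}

\subsection{Lipschitz regularity of the stress}

The next result is contained in \cite{JOP,I1}. Our proof combines three known devices. Averages of a unit $H^1$ field have length close to one \cite{SU,BN}. Characteristics can be found from the extrema of the stream function on balls \cite[Lemma 2.2]{CC}, \cite{I2}. The directions of the rays of a $1$-Lipschitz function are controlled by a parallelogram identity, as in optimal transport \cite{CFM}.

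\begin{theorem}[Jabin--Otto--Perthame, Ignat]\label{thm:lip}
The stress has a representative such that
\begin{equation}\label{eq:lip}
|\sigma(x)-\sigma(y)|\le\frac{|x-y|}{r}\quad\text{whenever }\overline B_r(x)\cup\overline B_r(y)\subset\Op .
\end{equation}
This representative is constant on $L_x$ for every $x\in\Op$.
\end{theorem}

\begin{proof}
Since $\Op$ is convex and $\Div\sigma=0$, we can write $\sigma^\perp=\nabla\psi$ with $\psi$ a $1$-Lipschitz function on $\Op$.

\smallskip
{\sf Step 1.} We claim that if $\overline B_r(x)\subset\Op$, there is a unit vector $e$ with
\begin{equation}\label{eq:ray}
\psi(x\pm re)=\psi(x)\pm r .
\end{equation}
Let $\psi_\e(y)$ be the mean of $\psi$ on $B_\e(y)$. This function is $\mathcal C^1$, and $\nabla\psi_\e(y)$ is the mean of $\sigma^\perp$ on $B_\e(y)$. By (H) and the Poincar\'e inequality in dimension two,
$$1-|\nabla\psi_\e(y)|\le\fint_{B_\e(y)}|\sigma^\perp-\nabla\psi_\e(y)|\le C\|\nabla\sigma\|_{L^2(B_\e(y))}.$$
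By Theorem \ref{thm:H1}, the right side tends to $0$ uniformly for $y\in\overline B_r(x)$.

Fix $\theta\in\,]0,1[$ and take $\e$ so small that $|\nabla\psi_\e|>\theta$ on $\overline B_r(x)$. The function $y\mapsto\psi_\e(y)-\theta|y-x|$ then increases strictly in the direction $\nabla\psi_\e(y)$, so its maximum over $\overline B_r(x)$ is reached on the boundary. Hence $\max_{\partial B_r(x)}\psi_\e\ge\psi_\e(x)+\theta r$. Letting $\e\to0$ and then $\theta\to1$, we find $y^+\in\partial B_r(x)$ with $\psi(y^+)=\psi(x)+r$. In the same way $\psi(y^-)=\psi(x)-r$ for some $y^-\in\partial B_r(x)$. Now $|y^+-y^-|\ge\psi(y^+)-\psi(y^-)=2r$, so these points are antipodal. This proves the claim.

\smallskip
{\sf Step 2.} Let $e$ and $f$ satisfy \eqref{eq:ray} at $x$ and at $y$, with the same $r$. Then
\begin{align*}
4r&=\psi(x+re)-\psi(y-rf)+\psi(y+rf)-\psi(x-re)\\
&\le|r(e+f)+(x-y)|+|r(e+f)-(x-y)|\\
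&\le2\sqrt{r^2|e+f|^2+|x-y|^2}.
\end{align*}
Since $|e+f|^2=4-|e-f|^2$, this means that
\begin{equation}\label{eq:ef}
|e-f|\le|x-y|/r .
\end{equation}
Taking $y=x$ shows that $e$ is unique. As $\psi$ is $1$-Lipschitz, \eqref{eq:ray} forces $\psi(x+\rho e)=\psi(x)+\rho$ for $|\rho|\le r$. Consequently $e=e(x)$ does not depend on $r$, and
\begin{equation}\label{eq:local}
e(x+\rho e(x))=e(x)\quad\text{for }|\rho|<r .
\end{equation}
Also $\nabla\psi\cdot e=1$ wherever $\psi$ is differentiable, so $e=\sigma^\perp$ a.e. We choose the representative with $\sigma^\perp=e$ everywhere, and \eqref{eq:ef} becomes \eqref{eq:lip}. The subset of $L_x$ where $\sigma=\sigma(x)$ is relatively closed by continuity and relatively open by \eqref{eq:local}. It is therefore all of $L_x$.
\end{proof}

This is Theorem \ref{thm:main}(ii). In particular, two characteristics that meet in $\Op$ are equal.

\subsection{The area coordinate}

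Let $m:=\LL^2(\Op)$. For $x\in\Op$, define
$$G_x:=\{y\in\Op:\ \sigma(x)\cdot(y-x)<0\},\qquad t(x):=\LL^2(G_x).$$
The following lemma sharpens the ordering property of \cite[Proposition 3.1]{JOP}. There it is a step towards the characteristics, whereas here it is a consequence of their existence.

\begin{lemma}\label{lem:order}
For all $x,y\in\Op$ and $z\in[x,y]$,
\begin{equation}\label{eq:order}
\sign\big(\sigma(z)\cdot(y-x)\big)=\sign\big(t(y)-t(x)\big),
\end{equation}
where $\sign0=0$. The function $t$ is continuous and maps $\Op$ onto $]0,m[$.
\end{lemma}

\begin{proof}
If $\sigma(z)\cdot(y-x)=0$ for some $z\in[x,y]$, then $[x,y]\subset L_z$. So $\sigma$ is constant on $[x,y]$ and $G_x=G_y$, and both sides of \eqref{eq:order} vanish.

Otherwise $\sigma\cdot(y-x)$ keeps a strict sign on $[x,y]$. Exchanging $x$ and $y$ if needed, we assume it is positive. The segment $L_y$ does not meet $L_x$, so it lies on the same side of $L_x$ as $y$. It therefore misses the convex set $G_x\cup L_x$. That set contains the point $x\in G_y$, hence is contained in $G_y$. Moreover $G_y$ contains a ball centered at $x$, half of which lies outside $G_x$. Thus $t(x)<t(y)$.

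Continuity of $t$ follows from that of $\sigma$ by dominated convergence, so the range of $t$ is an interval. This interval is open because, by \eqref{eq:order}, $t$ increases strictly along $x+\rho\sigma(x)$ for small $|\rho|$. Also $G_x=\{t<t(x)\}$, so $\LL^2(\{t<s\})=s$ for every $s$ in the range. Letting $s$ tend to the endpoints shows that these are $0$ and $m$.
\end{proof}

By \eqref{eq:order}, the level sets
$$L(s):=\{t=s\},\qquad 0<s<m,$$
are exactly the characteristics. The sets $\{t<s\}$ and $\{t>s\}$ are the two convex pieces into which $L(s)$ cuts $\Op$. In particular, \emph{the preimage of an interval under $t$ is convex.}

\subsection{Rigidity of the displacement}

\begin{theorem}\label{thm:u}
There is a nondecreasing function $U:\,]0,m[\,\to\R$ such that $u=U\circ t$ a.e.\ in $\Op$. If $U$ is continuous at $s$, then every point of $L(s)$ is a Lebesgue point of $u$, with value $U(s)$.
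\end{theorem}

\begin{proof}
{\sf Step 1.} For $\p\in\mathcal C_c^\infty(\Op)$, the field $\p\sigma$ is Lipschitz and has divergence $\sigma\cdot\nabla\p$. Hence
$$\int u\,\sigma\cdot\nabla\p\,dx=-\int\p\sigma\cdot dDu=-\int\p|\sigma|^2\,dx-\int\p\sigma\cdot dp .$$
Inserting this into \eqref{eq:EL} gives $|p|=\sigma\cdot p$ in $\Op$. Since $|\sigma|=1$ there, $p=\sigma|p|$, and
\begin{equation}\label{eq:Du}
Du=\sigma(\LL^2+|p|)\quad\text{in }\Op .
\end{equation}

{\sf Step 2.} Let $Y$ be the set of Lebesgue points of $u$ in $\Op$, and let $x,y\in Y$ satisfy $t(x)<t(y)$. By \eqref{eq:order} and \eqref{eq:Du}, the measure $(y-x)\cdot Du$ is nonnegative in a neighborhood of $[x,y]$. Mollifications of $u$ with small radius are thus nondecreasing from $x$ to $y$. In the limit, $u(x)\le u(y)$.

It follows that $U(s):=\sup\{u(x):x\in Y,\ t(x)<s\}$ is finite and nondecreasing, and that
$$U(t(x))\le u(x)\le U(s)\quad\text{for }x\in Y\text{ and }t(x)<s<m .$$
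So $u(x)=U(t(x))$ if $x\in Y$ and $U$ is continuous at $t(x)$. The discontinuities of $U$ correspond to countably many segments, whence $u=U\circ t$ a.e. The last assertion holds because $U\circ t$ is continuous at each point of $L(s)$.
\end{proof}

To obtain Theorem \ref{thm:main}(iii), form $Z$ by choosing one point of $L(s)$ for each discontinuity $s$ of $U$.

\section{Geometry of the solutions}\label{sec:geometry}

Let $\bar\sigma(s)$ be the value of $\sigma$ on $L(s)$. Write $L(s)=\,]a(s),b(s)[$, where $b(s)-a(s)$ is a positive multiple of $\bar\sigma(s)^\perp$. Let $\mathscr G\subset\overline\Op\times[0,m]$ be the closure of the graph of $t$. All the geometry is contained in the two families of sections of this compact set,
$$K(s):=\{z:(z,s)\in\mathscr G\},\qquad T(z):=\{s:(z,s)\in\mathscr G\}.$$

\begin{lemma}\label{lem:sections}
\begin{itemize}
\item[(i)] The maps $\bar\sigma$, $a$, $b$ are continuous on $]0,m[$.
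\item[(ii)] $K(s)=[a(s),b(s)]$ for $0<s<m$. The sets $K(0)$ and $K(m)$ are closed segments, possibly points, contained in $\partial\Op$.
\item[(iii)] For every $z\in\overline\Op$, the set $T(z)$ is a nonempty compact interval.
\item[(iv)] The ranges of $a$ and $b$ are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x_0\in L(s_0)$. The function $\rho\mapsto t(x_0+\rho\sigma(x_0))$ is continuous and strictly increasing near $0$. Its inverse yields a point $x(s)\in L(s)$ that depends continuously on $s$ near $s_0$. So $\bar\sigma(s)=\sigma(x(s))$ is continuous. A ray issuing from a point of $\Op$ meets $\partial\Op$ exactly once, so by compactness its exit point is a continuous function of its origin and direction. Hence $a$ and $b$ are continuous.

(ii) The first claim follows from (i). The set $K(m)=\bigcap_{s<m}\overline{\{t>s\}}$ is a decreasing intersection of nonempty compact convex sets. It misses $\Op$ because $t$ is continuous. It is thus a nonempty compact convex subset of $\partial\Op$, that is, a segment or a point. The same applies to $K(0)$.

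(iii) We have $T(z)=\bigcap_{r>0}\overline{t(\Op\cap B_r(z))}$. Since $\Op\cap B_r(z)$ is connected, this is a decreasing intersection of nonempty compact intervals.

(iv) For $z\in\partial\Op$, the interval $T(z)\cap\,]0,m[$ is the disjoint union of the relatively closed sets $\{a=z\}$ and $\{b=z\}$. One of them must be empty.
\end{proof}

\subsection{Boundary fans}

Call $z$ an \emph{apex} if the interior $\mathring T(z)$ of $T(z)$ in $\R$ is nonempty. Equivalently, two distinct characteristics end at $z$. Apexes lie on $\partial\Op$. For an apex $z$ we set
$$\mathbf F_z:=t^{-1}\big(\mathring T(z)\big).$$

\begin{proposition}\label{prop:fans}
There are countably many apexes, and the sets $\mathbf F_z$ are pairwise disjoint boundary fans.
\end{proposition}

\begin{proof}
If $z\ne z'$ and $\mathring T(z)\cap\mathring T(z')\neq\emptyset$, then $L(s)=\,]z,z'[$ for a whole interval of values of $s$, which is absurd. The open intervals $\mathring T(z)$ are thus disjoint, hence countable in number.

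By Lemma \ref{lem:sections}(iv), one of the maps $a$, $b$ equals $z$ throughout $\mathring T(z)$, say $a$. For $s\in\mathring T(z)$, the segment $L(s)$ is then the intersection of $\Op$ with the ray from $z$ in the direction $\bar\sigma(s)^\perp$. This direction is a continuous and one-to-one function of $s$, so it sweeps out an open arc. The arc lies in a half-circle because $\Op$ is convex. Hence $\mathbf F_z$ is the intersection of $\Op$ with an open cone of apex $z$.

A generatrix of this cone is the limit of the above rays as $s$ tends to an endpoint $s_*$ of $T(z)$. If $0<s_*<m$, it cuts $\Op$ along $L(s_*)$, by Lemma \ref{lem:sections}(i). If $s_*\in\{0,m\}$, it misses $\Op$, since $t$ would equal $s_*$ at a point of intersection.
\end{proof}

We list the apexes as $\bar z_i$, $i\in I$, and put $\mathbf F_i:=\mathbf F_{\bar z_i}$.

\subsection{The complement of the fans}

The set $]0,m[\,\setminus\bigcup_i\mathring T(\bar z_i)$ is relatively closed in $]0,m[$. Its connected components are points $s_\lambda$, $\lambda\in\Lambda$, and countably many nondegenerate relatively closed intervals $\Theta_j$, $j\in J$. If there is no fan, the only component is $]0,m[$. In that case we use instead the two intervals $]0,m/3]$, $[2m/3,m[$ and the points between them, so that no $\Theta_j$ is all of $]0,m[$. With
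$$L_{x_\lambda}:=L(s_\lambda),\qquad \mathbf C_j:=t^{-1}(\Theta_j),$$
we obtain the partition of Theorem \ref{thm:main}(iv). As soon as there is a fan, these sets are the connected components of $\Op\setminus\bigcup_i\mathbf F_i$, as in \cite{BF}. The next result completes the proof of (iv).

\begin{proposition}\label{prop:C}
Each $\mathbf C_j$ is convex, relatively closed in $\Op$, has nonempty interior, and is of type {\rm(a)} or {\rm(b)}.
\end{proposition}

\begin{proof}
The set $\mathbf C_j$ is the intersection of $\Op$ with one or two closed half-planes. Its interior is $t^{-1}(\mathring\Theta_j)$ and its closure is $\bigcup_{s\in\overline\Theta_j}K(s)$.

\smallskip
\emph{Case I: $\Theta_j=[\alpha,\beta]$ with $0<\alpha<\beta<m$.} Then
$$\partial\mathbf C_j=L(\alpha)\cup L(\beta)\cup\Gamma_j\cup\Gamma_j',\qquad\Gamma_j:=a(\Theta_j),\quad\Gamma_j':=b(\Theta_j).$$
By Lemma \ref{lem:sections}, $\Gamma_j$ and $\Gamma_j'$ are compact, connected and disjoint. Since $L(s)$ joins $a(s)$ to $b(s)$, the set $\mathbf C_j$ is of type (b).

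\smallskip
\emph{Case II: $\Theta_j=[\alpha,m[$.} Then $\partial\mathbf C_j=L(\alpha)\cup\Gamma_j$, where $\Gamma_j$ is the union of the three connected sets
$$\Gamma_j^1:=a(\Theta_j),\qquad\Gamma_j^2:=b(\Theta_j),\qquad S_j:=K(m).$$
These are pairwise disjoint. For the first two this is Lemma \ref{lem:sections}(iv). If a point $z\in S_j$ belonged to $K(s)$ with $s\in\Theta_j$, we would have $]s,m[\,\subset\mathring T(z)$, contrary to the definition of $\Theta_j$.

As $\mathscr G$ is closed, all limit points of $a(s)$ and $b(s)$ as $s\to m$ lie in $S_j$. So $\Gamma_j^1\cup S_j$ and $\Gamma_j^2\cup S_j$ are compact and connected, and so is their union $\Gamma_j$. Moreover $\Gamma_j^1$ and $\Gamma_j^2$ are relatively closed in $\Gamma_j\setminus S_j$, hence are its connected components. Again $L(s)$ joins $a(s)$ to $b(s)$, and $\mathbf C_j$ is of type (a).

\smallskip
The remaining case $\Theta_j=\,]0,\beta]$ is symmetric, with $S_j:=K(0)$.
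\end{proof}

\subsection{Continuity up to the boundary}

Let $N$ be the set of corners $z$ of $\Op$ that are not apexes and satisfy $K(0)=\{z\}$ or $K(m)=\{z\}$. It has at most two elements.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(v)}]
{\sf Step 1.} Let $z\in\overline\Op\setminus N$ not be an apex. It suffices to show that $\sigma(x)$ has a limit as $x\to z$ in $\Op$. We have $T(z)=\{s\}$ for some $s$, so $t(x)\to s$. If $0<s<m$, then $\sigma(x)=\bar\sigma(t(x))\to\bar\sigma(s)$.

Suppose that $s=m$, the case $s=0$ being symmetric. Let $x_k\to z$ with $\sigma(x_k)\to\xi$. Every $y\in\Op$ satisfies $t(y)<t(x_k)$ for large $k$, while every $z'\in K(m)$ lies in the closure of $\{t>t(x_k)\}$. Passing to the limit in \eqref{eq:order},
$$\xi\cdot(y-z)\le0\quad\text{for }y\in\overline\Op,\qquad\xi\cdot(z'-z)\ge0\quad\text{for }z'\in K(m).$$
Thus $\xi$ is the outer unit normal of a supporting line at $z$ that contains $K(m)$. Since $z\notin N$, either $z$ is not a corner or $K(m)$ is not a point. In both cases there is only one such line. So $\xi$ is uniquely determined, and the limit exists.

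\smallskip
{\sf Step 2.} Let $z\in N$, say $K(m)=\{z\}$. If $m$ is an endpoint of some $\Theta_j$, then $S_j=\{z\}$. Otherwise every interval $]s,m[$ meets some $\mathring T(\bar z_i)$. No $T(\bar z_i)$ contains $m$, because $z$ is not an apex. Hence there are pairwise distinct apexes $\bar z_{i_k}$ and values $s_k\in T(\bar z_{i_k})$ with $s_k\to m$. Since $\mathscr G$ is compact, $\bar z_{i_k}\to z$.
\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\appendix
\section{Fans accumulating at a corner}

The following example justifies Remark \ref{rem:compare}. It is not used in the proof of Theorem \ref{thm:main}.

\begin{proposition}
There are a Lipschitz domain $\Om$, a Lipschitz datum $w$ and a triangle $\Op$ satisfying {\rm(H)}, such that $\sigma|_{\Op}$ has no limit at a vertex of $\Op$ which is not an apex, is not an endpoint of a characteristic, and belongs to no $S_j$.
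\end{proposition}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=5]
\fill[gray!25] (0,0)--(1,1)--(-.5,.5)--cycle;
\draw[thick] (0,0)--(.0391,.0078)--(.0625,.0625)--(.15625,.03125)--(.25,.25)--(.625,.125)--(1,1)--(-.5,.5)--(-.3125,.0625)--(-.125,.125)--(-.0781,.0156)--(-.03125,.03125)--cycle;
\draw (-.5,.5)--(.25,.25)--(-.125,.125)--(.0625,.0625)--(-.03125,.03125);
\node[right] at (1,1) {\small$z_0$};
\node[left] at (-.5,.5) {\small$z_1$};
\node[above] at (.24,.26) {\small$z_2$};
\node[above] at (-.125,.135) {\small$z_3$};
\node[right] at (.625,.125) {\small$q_1$};
\node[left] at (-.3125,.0625) {\small$q_2$};
\node[below] at (0,0) {\small$0$};
\node at (.25,.55) {\small$\Delta_1$};
\node at (-.15,.3) {\small$\Delta_2$};
\end{tikzpicture}
\caption{The domain $\Om$, with $\Op$ shaded.}
\end{figure}

\begin{proof}
{\sf Step 1: the domain.} Set
$$z_n:=2^{-n}\big((-1)^n,1\big)\quad(n\ge0),\qquad q_n:=\tfrac32z_{n+1}-\tfrac12z_n\quad(n\ge1).$$
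Let $\Delta_n$ be the closed triangle with vertices $z_{n-1},z_n,q_n$. Its lower side $[z_n,q_n]$ consists of $[z_n,z_{n+1}]$, which is the upper side of $\Delta_{n+1}$, and of $E_n:=[z_{n+1},q_n]$. These triangles are similar, and we call $\gamma$ the angle of $\Delta_n$ at $z_n$.

Let $\Om$ be the interior of $\bigcup_n\Delta_n$. It is bounded above by $[z_1,z_0]$, and below by the origin and the polygonal lines $z_0q_1z_2q_3\dots$ and $z_1q_2z_3q_4\dots$. The lower boundary is a graph with slopes $\pm1/3$ and $\pm7/3$, so $\Om$ is Lipschitz. It contains the open triangle $\Op$ with vertices $0,z_0,z_1$.

\smallskip
{\sf Step 2: the fields.} For $x\in\Delta_n$, let $\theta_n(x)\in[0,\gamma]$ be the angle between $x-z_n$ and $q_n-z_n$. Define
$$u:=2\gamma+\dist\big(\cdot,\,z_1+\R(q_1-z_1)\big)\ \text{ in }\Delta_1,\qquad
u:=2^{2-n}(\gamma+\theta_n)\ \text{ in }\Delta_n\quad(n\ge2).$$
Both definitions give $2^{2-n}\gamma$ on the side shared by $\Delta_n$ and $\Delta_{n+1}$, and $u\in W^{1,1}(\Om)$. We have $|\nabla u|\ge1$, because $|x-z_n|\le2^{-n}\sqrt{10}$ in $\Delta_n$.

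The field $\sigma:=\nabla u/|\nabla u|$ is constant in $\Delta_1$ and is a vortex centered at $z_n$ in $\Delta_n$ for $n\ge2$. On the shared sides it is the upward unit normal. It is therefore divergence free in $\Om$, and locally Lipschitz in $\overline\Om\setminus X$, where $X:=\{0,z_0,z_1,\dots\}$.

On $\partial\Om$, let $w$ be the trace of $u$ outside the segments $E_n$, with $w(0)=0$. On $E_n$, let $w$ be affine from $2^{1-n}\gamma$ at $z_{n+1}$ to $2^{2-n}\gamma$ at $q_n$. Then $w$ is continuous, and by self-similarity its Lipschitz constants on the edges are bounded. So it extends to a Lipschitz function on $\overline\Om$.

Let $p:=\nabla u-\sigma$ in $\Om$ and $p:=(w-u)\nu\HH^1$ on $\partial\Om$, so that $(u,\sigma,p)\in\A_w$. On $E_n$ we have $w\le u$ and $\nu=-\sigma$. Hence $p=\sigma|p|$ on all of $\overline\Om$.

\smallskip
{\sf Step 3: minimality.} Let $(v,\tau,q)\in\A_w$ and $V:=(v-w)\mathbf 1_\Om\in L^2(\R^2)$. The countable compact set $X$ has zero capacity. So there are Lipschitz functions $0\le\eta_k\le1$ that vanish near $X$, tend to $1$ at every other point, and satisfy $\nabla\eta_k\to0$ in $L^2$. Since $|DV|(X)=0$,
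$$\int_{\overline\Om}\sigma\cdot dDV=\lim_k\int_{\overline\Om}\eta_k\sigma\cdot dDV=-\lim_k\int_\Om V\sigma\cdot\nabla\eta_k\,dx=0 .$$
In view of \eqref{eq:adm}, this says that $\int_{\overline\Om}\sigma\cdot dq=\int_\Om\sigma\cdot(\nabla w-\tau)\,dx$. Therefore
$$\E(v,\tau,q)\ge\int_\Om\Big(\frac12|\tau|^2+\sigma\cdot(\nabla w-\tau)\Big)dx\ge\int_\Om\Big(\sigma\cdot\nabla w-\frac12|\sigma|^2\Big)dx .$$
Both inequalities are equalities for $(u,\sigma,p)$, which is thus a minimizer.

\smallskip
{\sf Step 4: conclusion.} The fans of $\Op$ are the sets $\Op\cap\mathring\Delta_n$, with apexes $z_n$, $n\ge2$. The only set $\mathbf C_j$ is $\Op\cap\Delta_1$, and its segment $S_j$ is $\{z_0\}$. No characteristic ends at the origin. On the segments $]z_n,z_{n+1}[$, $n\ge1$, which converge to the origin, $\sigma$ takes in turn the values $(1,3)/\sqrt{10}$ and $(-1,3)/\sqrt{10}$. So $\sigma$ has no limit there.
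\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} Ambrosio, L., Fusco, N. and Pallara, D. \textit{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BF} Babadjian, J.-F. and Francfort, G. A. Continuity equation and characteristic flow for scalar Hencky plasticity. \textit{Comm. Pure Appl. Math.}; arXiv:2005.07612. Statements and numbering are quoted from the arXiv version.

\bibitem{BF2} Babadjian, J.-F. and Francfort, G. A. Uniqueness, regularity and characteristic flow for a non strictly convex singular variational problem. arXiv:2312.01849.

\bibitem{BGM} Babadjian, J.-F., Giacomini, A. and Mora, M. G. Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity. arXiv:2411.02167.

\bibitem{BM} Babadjian, J.-F. and Mora, M. G. Stress regularity in quasi-static perfect plasticity with a pressure dependent yield criterion. \textit{J. Differential Equations} \textbf{264} (2018), 5109--5151.

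\bibitem{BeF} Bensoussan, A. and Frehse, J. Asymptotic behaviour of Norton-Hoff's law in plasticity theory and $H^1$ regularity. \textit{RMA Res. Notes Appl. Math.} \textbf{29} (1993), 3--25.

\bibitem{BP} Bochard, P. and Pegon, P. Kinetic selection principle for curl-free vector fields of unit norm. \textit{Comm. Partial Differential Equations} \textbf{42} (2017), 1375--1402.

\bibitem{BN} Brezis, H. and Nirenberg, L. Degree theory and BMO. I. Compact manifolds without boundaries. \textit{Selecta Math. (N.S.)} \textbf{1} (1995), 197--263.

\bibitem{CC} Caffarelli, L. A. and Crandall, M. G. Distance functions and almost global solutions of eikonal equations. \textit{Comm. Partial Differential Equations} \textbf{35} (2010), 391--414.

\bibitem{CFM} Caffarelli, L. A., Feldman, M. and McCann, R. J. Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs. \textit{J. Amer. Math. Soc.} \textbf{15} (2002), 1--26.

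\bibitem{DKMO} DeSimone, A., Kohn, R. V., M\"uller, S. and Otto, F. A compactness result in the gradient theory of phase transitions. \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{131} (2001), 833--844.

\bibitem{I1} Ignat, R. Two-dimensional unit-length vector fields of vanishing divergence. \textit{J. Funct. Anal.} \textbf{262} (2012), 3465--3494.

\bibitem{I2} Ignat, R. A short proof of the $\mathcal C^{1,1}$ regularity for the eikonal equation. arXiv:2409.05204.

\bibitem{JOP} Jabin, P.-E., Otto, F. and Perthame, B. Line-energy Ginzburg-Landau models: zero-energy states. \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{1} (2002), 187--202.

\bibitem{K} Knees, D. Global stress regularity of convex and some nonconvex variational problems. \textit{Ann. Mat. Pura Appl.} \textbf{187} (2008), 157--184.

\bibitem{San} Santambrogio, F. Regularity via duality in calculus of variations and degenerate elliptic PDEs. \textit{J. Math. Anal. Appl.} \textbf{457} (2018), 1649--1674.

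\bibitem{Sav} Savar\'e, G. Regularity results for elliptic equations in Lipschitz domains. \textit{J. Funct. Anal.} \textbf{152} (1998), 176--201.

\bibitem{SU} Schoen, R. and Uhlenbeck, K. Boundary regularity and the Dirichlet problem for harmonic maps. \textit{J. Differential Geom.} \textbf{18} (1983), 253--268.

\bibitem{S} Seregin, G. A. On the differentiability of extremals of variational problems of the mechanics of ideally elastoplastic media (Russian). \textit{Differentsial'nye Uravneniya} \textbf{23} (1987), 1981--1991.

\end{thebibliography}

\end{document}
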